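# Short proofs in the dynamics of $\mathscr B$-free sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathscr B\subset\mathbb N$ be arbitrary. Bartnicka (Dymek), Kasjan, Kułaga-Przymus and Lemańczyk proved that the hereditary closure of the $\mathscr B$-free subshift has the same invariant measures as the one given by a unique taut set with fewer free numbers. They also described these measures and showed that exactly one of them has maximal entropy. We give a short proof of this theorem and of all the other lettered results of their paper, including Keller's extension of two of them to taut sets. The arithmetic is reduced to one inequality, proved by translating a residue class in the profinite integers. It shows that every non-zero integer is a density point either of the window of $\mathscr B$ or of its complement.

## 1. Introduction

### 1.1. Motivation

**Sets of multiples.** Fix a non-empty set $\mathscr B\subset\mathbb N$ and put
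$$\mathcal M_{\mathscr B}=\bigcup_{b\in\mathscr B}b\mathbb Z,\qquad \mathcal F_{\mathscr B}=\mathbb Z\setminus\mathcal M_{\mathscr B},\qquad \eta=\mathbf 1_{\mathcal F_{\mathscr B}}.$$
We write $d,\underline d,\overline d$ and $\boldsymbol\delta$ for the natural, lower, upper and logarithmic density. The set $\mathscr B$

- is *primitive* if none of its elements divides another;
- is *taut* if $\boldsymbol\delta(\mathcal M_{\mathscr B\setminus\{b\}})<\boldsymbol\delta(\mathcal M_{\mathscr B})$ for all $b\in\mathscr B$;
- has *light tails* if $\overline d(\mathcal M_{\mathscr B\cap(K,\infty)})\to0$ as $K\to\infty$.

**Dynamical approach.** Let $S$ be the left shift on $\{0,1\}^{\mathbb Z}$. There are three subshifts $X_\eta\subset\widetilde X_\eta\subset X_{\mathscr B}$ attached to $\mathscr B$. The first is the orbit closure of $\eta$. The second is the smallest subshift that contains $\eta$ and is *hereditary*, i.e. closed under replacing ones by zeros. The third consists of the sequences whose support misses a residue class modulo every $b\in\mathscr B$. We write $\mathcal P(S,X)$ for the set of invariant probability measures carried by $X$.

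Sarnak [Sa] proposed the study of these systems in the square-free case, where Peckner [Pe] proved that the measure of maximal entropy is unique. Pairwise coprime sets with $\sum 1/b<\infty$ were treated in [ALR, KLW], and arbitrary sets in [DKKL]. The centre of [DKKL] is the reduction to taut sets, together with the description of the invariant measures and of the measure of maximal entropy (Theorems C, I and J below).

**Earlier proofs.** In [DKKL] the taut set is built by a possibly infinite induction. The argument depends on the theory of Behrend sets from [Ha] and on Dirichlet's theorem on primes in progressions. Behrend sets also underlie the closed formula for this set (see [DKK]) and the characterization of tautness in [KKL]. Keller [Ke] extended Theorems D and G from light tails to taut sets, by adding a zero–one law to the sieve estimates of [DKKL].

We use none of these tools. Lemma 4.1 replaces all of them. We do not know of an earlier occurrence of this lemma, and it is the source of the simplification in Theorems C, D, F, G, H and L.

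The remaining arguments are condensed forms of known ones.

- The use of a window in a compact group comes from [KR1, KKL]. Our proof of Theorem A is an elementary version of the argument with continuity points given there.
- Lifting measures to a system that records the group coordinate is the method of Keller and Richard [KR1, KR2].
- Conditioning entropy on that coordinate goes back to [Pe, KLW]. Short proofs of intrinsic ergodicity appear in [KLR, Remark 5.4] and, for coprime families of ideals, in [Ce].
- The proofs of Theorem B, Propositions E and M, and the bound for $X_{\mathscr B}$ in Proposition K follow [DKKL].

### 1.2. Main results

We keep the lettering of [DKKL]. The *Mirsky measure* $\nu_\eta$ is defined in Section 2. Primes mark objects attached to $\mathscr B'$, and logarithms are to base 2.

#### 1.2.1. Structural results

**Theorem A.** *$X_\eta$ contains exactly one minimal set, and this set is the orbit closure of a Toeplitz sequence.*

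Here $t$ is *Toeplitz* if every $n\in\mathbb Z$ lies in a progression on which $t$ is constant.

**Theorem B.** *Let $1\notin\mathscr B$ (otherwise $\eta=\mathbf 0$). The following are equivalent:*

- (a) *the minimal subset of $X_\eta$ is a single point;*
- (b) *this subset is $\{\mathbf 0\}$;*
- (c) *$(S,X_\eta)$ is proximal;*
- (d) *$\mathscr B$ has an infinite pairwise coprime subset.*

**Theorem C.** *There is exactly one taut set $\mathscr B'$ with $\mathcal F_{\mathscr B'}\subset\mathcal F_{\mathscr B}$, $\widetilde X_{\eta'}\subset\widetilde X_\eta$ and $\mathcal P(S,\widetilde X_{\eta'})=\mathcal P(S,\widetilde X_\eta)$.*

**Theorem D.** *Suppose that $\mathscr B$ is taut or has light tails. If it has an infinite pairwise coprime subset, then $X_\eta=\widetilde X_\eta$.*

#### 1.2.2. Results on invariant measures and entropy

**Proposition E.** *The measure $\nu_\eta$ is ergodic, and $\frac1{N_k}\sum_{n\le N_k}\delta_{S^n\eta}\to\nu_\eta$ whenever $(N_k)$ realizes $\overline d(\mathcal F_{\mathscr B})$. Hence $\nu_\eta(X_\eta)=1$, and $\eta$ is generic if $d(\mathcal F_{\mathscr B})$ exists.*

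Let $G$ be the closure of the diagonal image of $\mathbb Z$ in $\prod_{b\in\mathscr B}\mathbb Z/b\mathbb Z$.

**Theorem F.** *For taut $\mathscr B$, the system $(S,X_\eta,\nu_\eta)$ is isomorphic to the rotation by $(1,1,\dots)$ on $G$ with Haar measure. In particular, its entropy is zero.*

**Theorem G.** *The topological support of $\nu_\eta$ is $X_{\eta'}$, with $\mathscr B'$ as in Theorem C. It equals $X_\eta$ if $\mathscr B$ is taut or has light tails.*

Let $Y$ be the set of sequences whose support misses exactly one class modulo every $b\in\mathscr B$.

**Theorem H.** *The following are equivalent:* (a) *$\mathscr B$ is taut;* (b) *$\mathcal P(S,Y\cap\widetilde X_\eta)\ne\emptyset$;* (c) *$\nu_\eta(Y\cap X_\eta)=1$.*

Let $M$ denote coordinatewise multiplication of two sequences, and let $\beta$ be the Bernoulli $(\frac12,\frac12)$ measure.

**Theorem I.** *The elements of $\mathcal P(S,\widetilde X_\eta)$ are the measures $M_*\rho$, where $\rho$ is an $S\times S$-invariant probability measure on $X_\eta\times\{0,1\}^{\mathbb Z}$ with first marginal $\nu_\eta$.*

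**Theorem J.** *$M_*(\nu_\eta\otimes\beta)$ is the only measure of maximal entropy of $(S,\widetilde X_\eta)$.*

**Proposition K.** *$h_{top}(S,\widetilde X_\eta)=h_{top}(S,X_{\mathscr B})=\boldsymbol\delta(\mathcal F_{\mathscr B})$.*

#### 1.2.3. Number theoretical results

**Theorem L.** *A taut set $\mathscr B$ is determined, among taut sets, by any one of $\mathcal M_{\mathscr B}$, $X_{\mathscr B}$, $\widetilde X_\eta$, $X_\eta$, $\nu_\eta$ and $\mathcal P(S,\widetilde X_\eta)$.*

**Proposition M.** *Let $\mathscr B\not\ni1$ satisfy the assumptions of Theorem D, and let $n_1<n_2<\dots$ be the positive $\mathscr B$-free numbers. Then, for every $K\geq1$,*
$$\limsup_{j\to\infty}\ \min_{0\le k\le K}(n_{j+k+1}-n_{j+k})=\infty .$$

### 1.3. 'Map' of the paper

No result of [DKKL] is assumed. Apart from textbook ergodic theory, we quote only the Davenport–Erdős theorem, on which the definition of tautness already relies.

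| Result | Proof | Main tools |
|---|---|---|
| A, B | Section 3 | nested progressions, Chinese Remainder Theorem |
| E | Section 4.1 | Theorem 2.1 |
| C | Sections 4.3, 6 | Lemmas 4.1 and 6.1 |
| D, G | Section 5 | Corollary 4.2(b) |
| I | Section 6 | Lemma 6.1 |
| J, K | Section 7 | Lemmas 6.1 and 7.1 |
| F, H, L | Section 8 | Corollary 4.2(a) |
| M | Section 9 | D, E, G |

## 2. Preliminaries

### 2.1. Profinite integers

Let $\mathbb P$ be the Haar probability measure on $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$, and let $v_p$ be the $p$-adic valuation. For $b\in\mathbb N$ and $g\in\widehat{\mathbb Z}$, we write $b\mid g$ if $g\in b\widehat{\mathbb Z}$, that is, if $v_p(b)\le v_p(g)$ for all $p$.

A class $r+q\widehat{\mathbb Z}$ is clopen, has measure $1/q$, and meets $\mathbb Z$ in $r+q\mathbb Z$. For Borel $V$ and $k\in\mathbb N$ we have $\mathbb P(kV)=\mathbb P(V)/k$. The rotation $Tg=g+1$ is uniquely ergodic.

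### 2.2. Windows and the Mirsky measure

The *window* of a possibly empty set $\mathscr A\subset\mathbb N$ is the closed set
$$W(\mathscr A)=\{g\in\widehat{\mathbb Z}: a\nmid g\text{ for all }a\in\mathscr A\}.$$
Put $W=W(\mathscr B)$ and $W_q=W(\{b\in\mathscr B:b\mid q\})$. Then $W_q$ is a union of classes modulo $q$, and $W_{j!}\searrow W$.

Define $\varphi,\varphi_q\colon\widehat{\mathbb Z}\to\{0,1\}^{\mathbb Z}$ by
$$\varphi(g)(n)=\mathbf 1_W(g+n),\qquad \varphi_q(g)(n)=\mathbf 1_{W_q}(g+n).$$
Then $\varphi\circ T=S\circ\varphi$ and $\varphi(0)=\eta$. The Mirsky measure is $\nu_\eta=\varphi_*\mathbb P$.

The homomorphism $\pi(g)=(g\bmod b)_{b\in\mathscr B}$ maps $\widehat{\mathbb Z}$ onto $G$ and sends $\mathbb P$ to Haar measure. We have $\varphi=\psi\circ\pi$, where $\psi(h)(n)=1$ exactly when $h_b+n\neq0$ for all $b\in\mathscr B$. So our definition of $\nu_\eta$ agrees with the one in [DKKL].

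**Theorem 2.1** (Davenport–Erdős [DE]). *For every $\mathscr A\subset\mathbb N$, the density $\boldsymbol\delta(\mathcal M_{\mathscr A})$ exists and*
$$\boldsymbol\delta(\mathcal M_{\mathscr A})=\underline d(\mathcal M_{\mathscr A})=\lim_{K\to\infty}d(\mathcal M_{\mathscr A\cap[1,K]}).$$

In terms of windows, this says
$$\boldsymbol\delta(\mathcal F_{\mathscr A})=\overline d(\mathcal F_{\mathscr A})=\mathbb P(W(\mathscr A)).\tag{1}$$

## 3. Topological dynamics

### 3.1. Unique minimal subset (proof of Theorem A)

Let $P$ be a two-sided arithmetic progression and let $n\in\mathbb Z$. Then $k\mapsto\eta(k+n)$ is constant on some subprogression of $P$. Indeed, either it equals $1$ on all of $P$, or $b\mid k_0+n$ for some $k_0\in P$ and $b\in\mathscr B$, and then it vanishes on $P\cap(k_0+b\mathbb Z)$.

Applying this repeatedly, we obtain progressions $P_0\supset P_1\supset\cdots$ and a sequence $t$ with
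$$\eta(k+n)=t(n)\qquad\text{for } k\in P_N,\ |n|\le N.$$
Every block of $t$ therefore occurs in $\eta$ with bounded gaps, and so occurs in every point of $X_\eta$. Thus every minimal subset of $X_\eta$ contains $t$, and equals its orbit closure.

To see that $t$ is Toeplitz, fix $n$ and let $q$ be the step of $P_{|n|}$. For $j\in\mathbb Z$, take $N\ge\max(|n|,|n+jq|)$ and $k\in P_N$. Since $k+jq\in P_{|n|}$, we get $t(n+jq)=\eta(k+jq+n)=t(n)$. ∎

### 3.2. Proximality (proof of Theorem B)

(d)⇒(c). By the Chinese Remainder Theorem, each block $0^\ell$ occurs in $\eta$ along a progression. Hence it occurs with bounded gaps in every point of $X_\eta$. Given $x,y\in X_\eta$, any sufficiently long run of zeros in $x$ contains an occurrence of $0^\ell$ in $y$. As $\ell$ is arbitrary, $x$ and $y$ are proximal.

(c)⇒(a). Proximality of $(\eta,S\eta)$ gives a fixed point in $X_\eta$. By Theorem A it is the only minimal set.

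(a)⇒(b). Zeros occur in $\eta$ with bounded gaps, so the only possible fixed point is $\mathbf 0$.

(b)⇒(d). If (d) fails, then $\mathscr B$ has a finite maximal pairwise coprime subset. Let $q$ be its product. Every $b\in\mathscr B$ shares a prime with $q$. So $1+q\mathbb Z\subset\mathcal F_{\mathscr B}$, and $\mathbf 0\notin X_\eta$. ∎

## 4. Tautness

### 4.1. Quasi-genericity (proof of Proposition E)

The measure $\nu_\eta$ is ergodic because $\mathbb P$ is. The sequence $\eta_q=\varphi_q(0)\ge\eta$ is periodic, and its block frequencies are given by $(\varphi_q)_*\mathbb P$.

Put $\varepsilon_q=\mathbb P(W_q\setminus W)$. For each $n$, this is the probability that $\varphi_q(g)(n)\ne\varphi(g)(n)$. By (1), it is also the density along $(N_k)$ of $\{n:\eta_q(n)\ne\eta(n)\}$. So, for a block of length $\ell$, every limit point of its frequencies in $\eta$ along $(N_k)$ lies within $2\ell\varepsilon_q$ of its $\nu_\eta$-measure. Since $\varepsilon_{j!}\to0$, the proposition follows. ∎

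### 4.2. Comparing residue classes

The results of this subsection apply to every subset of $\mathbb N$.

**Lemma 4.1.** *Let $q\in\mathbb N$, $r\in\mathbb Z$ and $c=\gcd(r,q)$. Then*
$$\mathbb P(W\cap c\widehat{\mathbb Z})\ \le\ \mathbb P(W\mid r+q\widehat{\mathbb Z})\cdot\mathbb P(W_q\cap c\widehat{\mathbb Z}).$$

*Proof.* Let $s\in c\mathbb Z$. Define $t\in\widehat{\mathbb Z}$ by
$$t_p=\begin{cases}r-s&\text{if }v_p(r)<v_p(q),\\ 0&\text{otherwise.}\end{cases}$$
In the second case $p^{v_p(q)}$ divides $c$, and so it divides $r-s$. Therefore $t\equiv r-s \pmod q$, and translation by $t$ maps $s+q\widehat{\mathbb Z}$ onto $r+q\widehat{\mathbb Z}$.

Take $g\in s+q\widehat{\mathbb Z}\subset c\widehat{\mathbb Z}$. In the first case $v_p(g+t)=v_p(r)=v_p(c)\le v_p(g)$. In the second case the $p$-th coordinate does not move. So every divisor of $g+t$ divides $g$, and $g\in W$ implies $g+t\in W$. Since translations preserve $\mathbb P$,
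$$\mathbb P\big(W\cap(s+q\widehat{\mathbb Z})\big)\le\mathbb P(W\mid r+q\widehat{\mathbb Z})\cdot\mathbb P(s+q\widehat{\mathbb Z}).$$
Now sum over the classes modulo $q$ that make up $W_q\cap c\widehat{\mathbb Z}$. Their union contains $W\cap c\widehat{\mathbb Z}$. ∎

**Definition.** A set $\mathscr A\subset\mathbb N$ *covers* $c\in\mathbb N$ if $\mathbb P(W(\mathscr A)\cap c\widehat{\mathbb Z})=0$.

Covering is preserved when $\mathscr A$ is enlarged or $c$ is replaced by a multiple. Every set covers its own elements. The empty set covers nothing, and $\{b\}$ covers only the multiples of $b$.

**Corollary 4.2.**

- (a) *If $\mathscr B$ does not cover $\gcd(r,q)$, then $\mathbb P(W\cap(r+q\widehat{\mathbb Z}))>0$.*
- (b) *If $n\ne0$ and $\mathscr B$ does not cover $|n|$, then $\mathbb P(W\mid n+j!\,\widehat{\mathbb Z})\to1$ as $j\to\infty$.*
- (c) *If $\mathscr A_1\cup\dots\cup\mathscr A_k$ covers $c$, then some $\mathscr A_i$ covers $c$.*

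*Proof.* Part (a) is immediate from Lemma 4.1.

For (b), take $r=n$ and $q=j!$ with $j\ge|n|$, so that $c=|n|$. Then use $\mathbb P(W_{j!}\cap c\widehat{\mathbb Z})\to\mathbb P(W\cap c\widehat{\mathbb Z})>0$.

For (c), suppose that no $\mathscr A_i$ covers $c$. By (b), for large $j$ each $W(\mathscr A_i)$ has relative measure greater than $1-1/k$ in $c+j!\,\widehat{\mathbb Z}\subset c\widehat{\mathbb Z}$. Their intersection, which is the window of the union, then meets $c\widehat{\mathbb Z}$ in positive measure. ∎

**Remark.** For $c=1$, part (c) is the familiar consequence of Behrend's inequality [Ha, Corollary 0.14]. For taut sets, part (a) is contained in [KKL, Section 2]. The case $n=1$ of (b) is a relative of the zero–one law [Ke, Theorem 1].

**Lemma 4.3.** *If $\mathscr A$ covers $c$, then for some $e\mid c$ the set $\mathscr A_e=\{a\in\mathscr A:\gcd(a,c)=e\}$ covers $e$.*

*Proof.* By Corollary 4.2(c), some $\mathscr A_e$ covers $c$. For $a\in\mathscr A_e$, each of the conditions $a\mid cg$ and $a\mid eg$ is equivalent to $(a/e)\mid g$. So $W(\mathscr A_e)\cap c\widehat{\mathbb Z}=cV$ and $W(\mathscr A_e)\cap e\widehat{\mathbb Z}=eV$ for the same closed set $V$. As $cV$ is null, so is $eV$. ∎

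### 4.3. Tautness and windows (Theorem C – first steps)

We have $W(\mathscr B\setminus\{b\})\setminus W=W(\mathscr B\setminus\{b\})\cap b\widehat{\mathbb Z}$. Therefore (1) gives
$$\mathscr B\text{ is taut}\iff\text{there is no }b\in\mathscr B\text{ that is covered by }\mathscr B\setminus\{b\}.\tag{2}$$
The next criterion is a form of [Ha, Corollary 0.19]. The splitting by greatest common divisors is also used in [DKKL, KKL].

**Proposition 4.4.** *$\mathscr B$ is taut if and only if it is primitive and covers no positive $\mathscr B$-free number.*

*Proof.* Let $\mathscr B$ be taut. It is primitive by (2). Suppose that it covers some $c\in\mathcal F_{\mathscr B}$. By Lemma 4.3, $\mathscr B_e$ covers $e$ for some $e\mid c$. In particular, we can pick $b\in\mathscr B_e$. Since $b\nmid e$, the set $\{b\}$ does not cover $e$. By Corollary 4.2(c), $\mathscr B_e\setminus\{b\}$ covers $e$, and hence it covers the multiple $b$ of $e$. This contradicts (2).

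Conversely, assume the two conditions, and suppose that $\mathscr A=\mathscr B\setminus\{b\}$ covers some $b\in\mathscr B$. By Lemma 4.3 with $c=b$, the set $\mathscr A_e$ covers $e$ for some $e\mid b$. Then $\mathscr B$ covers $e$, so $e\in\mathcal M_{\mathscr B}$, and primitivity forces $e=b$. But $\mathscr A_b$ is empty, again by primitivity, and so covers nothing. ∎

From now on, **$\mathscr B'$ denotes the set of those integers covered by $\mathscr B$ that have no proper divisor covered by $\mathscr B$.**

**Proposition 4.5.**

- (a) *$W'\subset W$ and $\mathbb P(W\setminus W')=0$. Hence $\eta'\le\eta$, $\varphi'=\varphi$ a.e., and $\nu_{\eta'}=\nu_\eta$.*
- (b) *$\mathscr B'$ is taut, and it is the only taut set whose window equals $W$ a.e.*
- (c) *If $\mathscr B$ is taut or has light tails, then $\eta'=\eta$.*

*Proof.* (a) The integers covered by $\mathscr B$ form the set $\mathcal M_{\mathscr B'}\cap\mathbb N$, which contains $\mathscr B$. So $W'\subset W$. Moreover, $W\setminus W'=\bigcup_{c\in\mathscr B'}W\cap c\widehat{\mathbb Z}$ is a countable union of null sets.

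(b) Two sets whose windows agree a.e. cover the same integers. So the primitive set $\mathscr B'$ covers only $\mathcal M_{\mathscr B'}\cap\mathbb N$, and it is taut by Proposition 4.4. By the same proposition, any taut set consists of the integers it covers that are minimal for divisibility. This gives uniqueness.

(c) For taut sets, use (b). Suppose that $\mathscr B$ has light tails, and let $c\in\mathcal F_{\mathscr B}\cap\mathbb N$. By (1), for large $K$ the window of $\mathscr B\cap(K,\infty)$ has measure greater than $1-1/c$, so this set does not cover $c$. Neither does any of the finitely many sets $\{b\}$ with $b\in\mathscr B$, $b\le K$. By Corollary 4.2(c), $\mathscr B$ does not cover $c$, which means that $c\in\mathcal F_{\mathscr B'}$. ∎

## 5. Heredity (proofs of Theorems D and G)

*Proof of Theorem G.* By Proposition 4.5, we may assume that $\mathscr B$ is taut. We claim that, for every $n\in\mathbb Z$,
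$$\mathbb P\big(\varphi(g)(n)=\eta(n)\ \big|\ g\in j!\,\widehat{\mathbb Z}\big)\to1\qquad(j\to\infty).$$
If $\eta(n)=0$, then some $b\in\mathscr B$ divides $n$, and this probability equals $1$ for $j\ge b$. If $\eta(n)=1$, then $n\ne0$, and $|n|$ is not covered by Proposition 4.4. So Corollary 4.2(b) applies.

Intersecting finitely many of these events, we see that every block of $\eta$ has positive $\nu_\eta$-measure. Since $\nu_\eta(X_\eta)=1$, the support of $\nu_\eta$ is $X_\eta$. ∎

*Proof of Theorem D.* By Theorem G, it suffices to show that a block of positive $\nu_\eta$-measure keeps positive measure when a single one is replaced by a zero. As in [DKKL, Section 5], we remove this one using a new element of $\mathscr B$.

Let $B$ be a block of positive measure on a finite interval $I$, and let $B(i)=1$. If $\varphi(g)|_I=B$, then $\varphi_{j!}(g)|_I=B$ for large $j$. So for some $q=j!$ with $j\ge|I|$, the set
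$$E=\{g:\varphi(g)|_I=\varphi_q(g)|_I=B\}$$
has positive measure. Choose $b\in\mathscr B$ coprime to $q$, and then $r$ such that $E_0=E\cap(r+b\widehat{\mathbb Z})$ has positive measure. Put $t_p=-r-i$ for $p\mid b$, and $t_p=0$ for the other primes. For $g\in E_0$ and $h=g+t$, we have the following.

- Since $b\mid h+i$, we have $\varphi(h)(i)=0$.
- Since $h\equiv g\pmod q$, all zeros of $B$ are zeros of $\varphi(h)$.
- Let $n\in I\setminus\{i\}$. Every prime $p\mid b$ exceeds $|I|$, so $h+n\equiv n-i\not\equiv0\pmod p$. Hence every divisor of $h+n$ divides $g+n$, and $B(n)=1$ implies $\varphi(h)(n)=1$.

So $\varphi$ displays the modified block on the set $E_0+t$, which has positive measure. ∎

## 6. Invariant measures (proofs of Theorems I and C)

**Lemma 6.1.** *An $S$-invariant probability measure $\nu$ is carried by $\widetilde X_\eta$ if and only if there is a $T\times S$-invariant measure on $\widehat{\mathbb Z}\times\{0,1\}^{\mathbb Z}$, with marginals $\mathbb P$ and $\nu$, for which $x\le\varphi(g)$ almost surely.*

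We call such a measure a *lift* of $\nu$.

*Proof.* Since $W$ is closed, the invariant set $Z=\{(g,x):x\le\varphi(g)\}$ is compact. Its projection to $\{0,1\}^{\mathbb Z}$ is a hereditary subshift containing $\eta$, so it contains $\widetilde X_\eta$. Hence any $\nu\in\mathcal P(S,\widetilde X_\eta)$ is the second marginal of some probability measure on $Z$. A limit point of the Cesàro averages of this measure is invariant and still has second marginal $\nu$. Its first marginal is $\mathbb P$, by unique ergodicity.

Conversely, $\varphi(g)\in X_\eta$ a.s. by Proposition E. So $x\le\varphi(g)$ a.s. implies $x\in\widetilde X_\eta$ a.s. ∎

*Proof of Theorem I.* Given $\nu$, let $\rho$ be the image of a lift under $(g,x)\mapsto(\varphi(g),x)$. Its first marginal is $\nu_\eta$, and $M_*\rho=\nu$ because $\varphi(g)\cdot x=x$ a.s. Conversely, $M$ is equivariant and maps $X_\eta\times\{0,1\}^{\mathbb Z}$ into $\widetilde X_\eta$. ∎

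*Proof of Theorem C.* By Proposition 4.5, $\mathscr B'$ is taut and $\eta'\le\eta$, which gives both inclusions. As $\varphi'=\varphi$ a.e., Lemma 6.1 gives the equality of the two sets of measures.

For uniqueness, note that by Lemma 6.1
$$\max\{\nu(x(0)=1):\nu\in\mathcal P(S,\widetilde X_\eta)\}=\mathbb P(W),$$
the maximum being attained at $\nu_\eta$. So if a taut set $\mathscr C$ has the properties in the theorem, then $\mathbb P(W(\mathscr C))=\mathbb P(W)$. Also $\mathscr B\subset\mathcal M_{\mathscr C}$, whence $W(\mathscr C)\subset W$. By Proposition 4.5(b), $\mathscr C=\mathscr B'$. ∎

## 7. Entropy

### 7.1. Intrinsic ergodicity (proof of Theorem J)

Let $\nu\in\mathcal P(S,\widetilde X_\eta)$, and let $(g,x)$ be distributed according to a lift of $\nu$. The map $T$ permutes the classes modulo $q$. So invariance and subadditivity of conditional entropy give
$$H\big(x|_{[0,kn)}\big)\le\log q+k\,H\big(x|_{[0,n)}\ \big|\ g\bmod q\big).$$
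Divide by $k$ and let $k\to\infty$. Then let $q=j!\to\infty$, using the continuity of conditional entropy along increasing $\sigma$-algebras [Wa, Theorem 4.7]. This gives the first inequality in
$$n\,h(\nu)\le H\big(x|_{[0,n)}\ \big|\ g\big)\le\int\sum_{i=0}^{n-1}\varphi(g)(i)\,d\mathbb P(g)=n\,\mathbb P(W).\tag{3}$$
The second holds because, given $g$, the block $x|_{[0,n)}$ is one of the $2^{\sum_i\varphi(g)(i)}$ blocks lying below $\varphi(g)|_{[0,n)}$.

If $h(\nu)=\mathbb P(W)$, then equality holds throughout (3) for every $n$. So, for a.e. $g$, the conditional law of $x|_{[0,n)}$ is uniform on these blocks. This determines $\nu$ on all cylinders and shows that $\nu=M_*(\nu_\eta\otimes\beta)$.

Conversely, this measure is the law of $x=\varphi(g)\cdot\omega$, where $(g,\omega)$ has law $\mathbb P\otimes\beta$. It belongs to $\mathcal P(S,\widetilde X_\eta)$ and satisfies
$$H(x|_{[0,n)})\ge H(x|_{[0,n)}\mid g)=n\,\mathbb P(W).$$
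So its entropy is $\mathbb P(W)$. ∎

### 7.2. Entropy of $\widetilde X_\eta$ and $X_{\mathscr B}$ (proof of Proposition K)

By Section 7.1, the variational principle and (1),
$$h_{top}(S,\widetilde X_\eta)=\mathbb P(W)=\boldsymbol\delta(\mathcal F_{\mathscr B}).$$
It remains to bound $h_{top}(S,X_{\mathscr B})$ from above. We recall Rogers' inequality (see [HR, p. 242]) with its proof.

**Lemma 7.1.** *For finite $\mathscr A\subset\mathbb N$ and any $r_a\in\widehat{\mathbb Z}$,*
$$\mathbb P\Big(\bigcup_{a\in\mathscr A}(r_a+a\widehat{\mathbb Z})\Big)\ge\mathbb P\Big(\bigcup_{a\in\mathscr A}a\widehat{\mathbb Z}\Big).$$

*Proof.* Fix a prime $p$ and replace the $p$-th coordinate of every $r_a$ by $0$. With all other coordinates fixed, the section of the union is a union of balls in $\mathbb Z_p$. The replacement makes these balls concentric, so that their union is just the largest of them. By Fubini's theorem, the measure does not increase. Repeat this for every prime dividing an element of $\mathscr A$. ∎

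Fix $q$. The support of any $x\in X_{\mathscr B}$ misses one class modulo each $b\in\mathscr B$ that divides $q$. The number $C_q$ of choices of these classes is finite. By Lemma 7.1, each choice leaves at most $kq\,\mathbb P(W_q)$ free places in $[1,kq]$. So $X_{\mathscr B}$ has at most $C_q2^{kq\mathbb P(W_q)}$ blocks of length $kq$, and $h_{top}(S,X_{\mathscr B})\le\mathbb P(W_q)$. Let $q=j!\to\infty$. ∎

## 8. Tautness revisited (proofs of Theorems F, H and L)

**Lemma 8.1.** *Let $\mathscr B$ be taut. For a.e. $g$, the support of $\varphi(g)$ meets the class $r-g$ modulo $q$ whenever $\gcd(r,q)\in\mathcal F_{\mathscr B}$. In particular, for a.e. $g$:*

- (i) *modulo each $b\in\mathscr B$, it misses the class $-g$ and no other;*
- (ii) *modulo each $q\in\mathcal F_{\mathscr B}\cap\mathbb N$, it meets every class.*

*Proof.* By Proposition 4.4 and Corollary 4.2(a), the set $W\cap(r+q\widehat{\mathbb Z})$ has positive measure. By ergodicity, it contains some $g+n$ for a.e. $g$. There are only countably many pairs $(r,q)$, so the first assertion follows. For (i), the proper divisors of $b$ are $\mathscr B$-free by primitivity. For (ii), all divisors of $q$ are $\mathscr B$-free. ∎

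*Proof of Theorem F.* By Lemma 8.1(i), reading off the missing classes of $\varphi(g)$ recovers $\pi(g)$ for a.e. $g$. So the factor map $\psi$ from Section 2.2 has a Borel inverse almost everywhere. ∎

*Proof of Theorem H.* Lemma 8.1(i) and Proposition E give (a)⇒(c), and (c)⇒(b) is trivial.

Assume (b). By Theorem C, there is a point $y\in Y\cap\widetilde X_{\eta'}\subset Y\cap X_{\mathscr B'}$. Each $b\in\mathscr B$ has a divisor $c\in\mathscr B'$. The support of $y$ misses a class modulo $c$, hence at least $b/c$ classes modulo $b$. Since $y\in Y$, we get $b=c$. Thus $\mathscr B\subset\mathscr B'$, and by (2) a subset of a taut set is taut. ∎

*Proof of Theorem L.* Let $X$ be any set with $X_\eta\subset X\subset X_{\mathscr B}$. Then
$$\mathcal M_{\mathscr B}\cap\mathbb N=\{q\in\mathbb N:\text{the support of every }x\in X\text{ misses a class modulo }q\}.$$
The inclusion $\subset$ follows from $X\subset X_{\mathscr B}$. The reverse inclusion follows from Lemma 8.1(ii), since $\varphi(g)\in X_\eta$ a.s.

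So $X$ determines $\mathcal M_{\mathscr B}$, which in turn determines the primitive set $\mathscr B$. Apply this to $X_\eta$, $\widetilde X_\eta$ and $X_{\mathscr B}$. By Theorem G, it also applies to the support of $\nu_\eta$, and to the union of the supports of all measures in $\mathcal P(S,\widetilde X_\eta)$. ∎

## 9. Remarks on number theory (proof of Proposition M)

By Proposition 4.5(c), $\mathscr B$ does not cover the $\mathscr B$-free number $1$. Hence $\mathbb P(W)>0$, and $\mathcal F_{\mathscr B}\cap\mathbb N$ is infinite by (1).

Given $L$, choose $K+2$ elements of $\mathcal F_{\mathscr B}$ at mutual distances at least $L$. By Theorem D, the block with ones exactly at these places appears in $X_\eta$. It has positive $\nu_\eta$-measure by Theorem G. By Proposition E, it occurs in $\eta$ arbitrarily far to the right. Each occurrence gives $K+1$ consecutive gaps of length at least $L$. ∎

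## References

[ALR] E. H. El Abdalaoui, M. Lemańczyk, T. de la Rue, *A dynamical point of view on the set of $\mathscr B$-free integers*, Int. Math. Res. Not. (2015), 7258–7286.

[Ce] F. Cellarosi, *Intrinsic ergodicity for $\mathfrak B$-free integers in number fields*, arXiv:2607.11330.

[DE] H. Davenport, P. Erdős, *On sequences of positive integers*, Acta Arith. 2 (1936), 147–151; J. Indian Math. Soc. 15 (1951), 19–24.

[DKK] A. Dymek, S. Kasjan, J. Kułaga-Przymus, *A note on $\mathscr B$-free sets and the existence of natural density*, arXiv:2506.10218.

[DKKL] A. Dymek (Bartnicka), S. Kasjan, J. Kułaga-Przymus, M. Lemańczyk, *$\mathscr B$-free sets and dynamics*, Trans. Amer. Math. Soc. 370 (2018), 5425–5489; arXiv:1509.08010.

[Ha] R. R. Hall, *Sets of Multiples*, Cambridge University Press, 1996.

[HR] H. Halberstam, K. F. Roth, *Sequences*, 2nd ed., Springer, 1983.

[Ke] G. Keller, *Tautness for sets of multiples and applications to $\mathcal B$-free dynamics*, Studia Math. 247 (2019), 205–216.

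[KKL] S. Kasjan, G. Keller, M. Lemańczyk, *Dynamics of $\mathcal B$-free sets: a view through the window*, arXiv:1702.02375.

[KLR] J. Kułaga-Przymus, M. D. Lemańczyk, M. Rams, *Basic thermodynamical formalism for sandwich subshifts*, arXiv:2402.12579.

[KLW] J. Kułaga-Przymus, M. Lemańczyk, B. Weiss, *On invariant measures for $\mathscr B$-free systems*, arXiv:1406.3745.

[KR1] G. Keller, C. Richard, *Dynamics on the graph of the torus parametrisation*, arXiv:1511.06137.

[KR2] G. Keller, C. Richard, *Periods and factors of weak model sets*, arXiv:1702.02383.

[Pe] R. Peckner, *Uniqueness of the measure of maximal entropy for the squarefree flow*, Israel J. Math. 210 (2015), 335–357.

[Sa] P. Sarnak, *Three lectures on the Möbius function, randomness and dynamics*, lecture notes, Institute for Advanced Study.

[Wa] P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.
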